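# Rigidity, Følner tiles and mixing rank-one actions of amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countable amenable ICC group. Suppose that $G$ has a free action with a rigid sequence of elements of unbounded order, or satisfies an algebraic variant of this condition. We prove that the Rokhlin lemma holds for $G$ with a single Følner tower, and that $G$ has a free rank-one action which is mixing of all orders. This covers all micro-supported and all highly transitive amenable groups, among them the simple groups of Juschenko–Monod and of Nekrashevych. It also reduces the existence of mixing rank-one actions for all countably infinite amenable groups to finitely generated groups with a strong generation property. For highly transitive amenable groups we construct Følner sets that tile exactly, which answers Weiss's question for these groups.

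## 0. Introduction

Rudolph asked which amenable groups have mixing actions of zero entropy. Danilenko showed that all countably infinite ones do [Da4]. The sharper question below is posed in [Da3].

**Problem 1.** *Which amenable groups have a free mixing action of rank one?*

A rank-one action has Rokhlin towers of almost full measure with a single Følner shape, whereas the Ornstein–Weiss theory [OW] provides only families of towers with many shapes. Thus Problem 1 involves a tiling question, whose exact form goes back to [OW] and [We].

**Problem 2.** *Does every countable amenable group have arbitrarily invariant finite sets whose translates tile the group, or at least pack it with density close to $1$?*

In this paper groups are countable, and an *action* $T=(T_g)_{g\in G}$ is a measure preserving action on a standard probability space $(X,\mu)$. We use the following terms.

- A finite non-empty set $F\subset G$ is *$(K,\epsilon)$-invariant* if $|KF\setminus F|\le\epsilon|F|$.
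- A *tower* with shape $F$ and base $B$ is a family of pairwise disjoint levels $T_fB$, $f\in F$.
- $T$ has *rank one* if there are towers whose shapes form a Følner sequence and whose unions of levels approximate every measurable set.
- $T$ is *mixing of all orders* if, for all $k$ and $A_1,\dots,A_k\subset X$, we have $\mu(\bigcap_iT_{g_i}^{-1}A_i)\to\prod_i\mu(A_i)$ as $g_ig_j^{-1}\to\infty$ for all $i\ne j$.
- A sequence $(g_n)$ in $G$ is *rigid* for $T$ if $T_{g_n}\to\mathrm{Id}$ weakly.
- A non-trivial group is *ICC* if all its non-trivial conjugacy classes are infinite.

Mixing rank-one actions have been constructed for

- $\mathbb Z$ in [Or] and [Ad], and $\mathbb Z^2$ in [AS];
- $\mathbb R^{d_1}\times\mathbb Z^{d_2}$ in [DS];
- direct sums of finite groups and locally normal groups in [Da1] and [Da2];
- the real Heisenberg group in [Da3].

Weiss [We] answered Problem 2 for solvable groups and for residually finite amenable groups, and proved that the answer passes to extensions. For nested sequences of tiles and the present state of the problem see [CMR]. These methods build tiles from subgroups and quotients, and they do not reach finitely generated infinite simple groups. Problem 2 should be distinguished from Chou's question [Ch] of whether every finite set lies in a tile, where no invariance is required.

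Our main result derives a single tower from rigidity. Call a subset of $G$ a *block* if it is a finite subgroup, or a set $\{1,t,\dots,t^{n-1}\}$ of $n$ distinct elements.

**Theorem 0.1.** *Let $G$ be an amenable ICC group satisfying one of the following conditions.*

*(i) Some free action of $G$ has a rigid sequence $(g_n)$ such that the order of $g_n$ tends to infinity (infinite orders are allowed).*

*(ii) For every finite $W\subset G\setminus\{1\}$ there are arbitrarily large blocks $\Sigma$ such that $\Sigma$ and its conjugates $w\Sigma w^{-1}$, $w\in W$, generate a subgroup disjoint from $W$.*

*Then:*

*(a) for every finite $K\subset G$ and $\epsilon>0$, every free action of $G$ has a tower of measure greater than $1-\epsilon$ with a $(K,\epsilon)$-invariant shape;*

*(b) $G$ has a free rank-one action which is mixing of all orders.*

A faithful action by homeomorphisms of a Hausdorff space is *micro-supported* if every non-empty open set supports a non-trivial element. An action on an infinite set is *highly transitive* if it is $n$-transitive for all $n$. We apply the same words to groups that have such faithful actions.

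We will see that amenable groups of both kinds satisfy the hypotheses of Theorem 0.1. So does $A\wr H$ whenever $A\neq1$ is amenable and $H$ is infinite amenable. In particular, the theorem applies to the commutator subgroups of topological full groups of infinite minimal subshifts, which are finitely generated, simple [Ma] and amenable [JM]. It also applies to the simple torsion groups of intermediate growth from [Ne].

Let $\mathcal K$ be the smallest class of countable groups that is closed under extensions and directed unions and contains the residually finite amenable groups and the groups of Theorem 0.1.

**Theorem 0.2.** *Conclusions (a) and (b) hold for every infinite group in $\mathcal K$.*

This leaves little room for a counterexample.

**Corollary 0.3.** *Suppose that (a) or (b) fails for an infinite amenable group $G$. Then some finitely generated subgroup of $G$ has an ICC quotient $H$ with both of the following properties.*

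*(1) No free action of $H$ has a rigid sequence of elements of unbounded order.*

*(2) There are $N$ and a finite set $W\subset H\setminus\{1\}$ such that every cyclic or finite subgroup of order at least $N$ generates, together with its $W$-conjugates, a subgroup that meets $W$.*

We do not know whether (a) or (b) can fail, so Problems 1 and 2 are not settled in full. For highly transitive groups we can also answer the exact form of Problem 2.

**Theorem 0.4.** *Let $G$ be a highly transitive amenable group. For every finite $K\subset G$ and $\epsilon>0$ there are a $(K,\epsilon)$-invariant set $F$ and a set $C\subset G$ such that $G=\bigsqcup_{c\in C}Fc$.*

The groups from [JM] and [Ne] are highly transitive on each orbit. To our knowledge, they are the first finitely generated infinite simple groups shown to have Følner tiles.

The proof of Theorem 0.1 starts from an Ornstein–Weiss family of $m$ towers. Rigidity lets us thicken the towers, keeping $m$ fixed, so that each tile can slide inside its place in very many ways. We then glue the $m$ shapes together at large distances. By the ICC property, a slide of one piece moves the other pieces to unrelated positions. The possible placements of the glued shape therefore form an $m$-uniform hypergraph of large degree, and the Pippenger–Spencer theorem yields an almost perfect packing. Mixing is then obtained from Ornstein's random spacers [Or], used within the $(C,F)$-construction as in [dJ] and [Da3].

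Section 1 is preliminary. Towers are thickened in Section 2 and glued in Section 3. Section 4 constructs the mixing actions and completes the proof of Theorem 0.1. The examples, Theorem 0.2 and Corollary 0.3 are treated in Section 5, and Theorem 0.4 in Section 6. Section 7 lists open problems.

## 1. Castles and packings

Throughout, $G$ is an infinite amenable group. Right translates and disjoint unions of $(K,\epsilon)$-invariant sets are $(K,\epsilon)$-invariant. A $(K,1)$-invariant set has at least $|K|/2$ elements.

A *castle* is a finite family of towers, with shapes $S_j$ and bases $B_j$, all of whose levels are pairwise disjoint. Put
$$
\mathbf C_j(x):=\{c\in G\mid T_cx\in B_j\}.
$$
We regard $\mathbf C_j$ as a random subset of $G$. It contains any given element with probability $\mu(B_j)$. The family is a castle exactly when, for every $x$, the sets $S_jc$, $c\in\mathbf C_j(x)$, taken over all $j$, are pairwise disjoint.

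We call $(S_j,\beta_j)_{j=1}^m$ *admissible* if some action has a castle with shapes $S_j$ and $\mu(B_j)=\beta_j$. Multiplying the action by the trivial action on $[0,1]$, we can decrease any $\beta_j$, or split a tower into several towers of the same shape.

We need two known theorems.

**Theorem 1.1** ([OW]; see also [CJ]). *For every finite $K\subset G$ and $\epsilon>0$, every free action has a castle of measure greater than $1-\epsilon$ with $(K,\epsilon)$-invariant shapes.*

A hypergraph is *linear* if two distinct edges share at most one vertex.

**Theorem 1.2** ([PS]; for the version without a regularity assumption see [Ka]). *Given $m\ge2$ and $\delta>0$, the following holds for all large $D$. The edges of every finite linear $m$-uniform hypergraph with degrees at most $D$ can be partitioned into at most $(1+\delta)D$ matchings.*

**Lemma 1.3.** *Let $F\subset G$ be finite and let $(\Gamma_n)$ be a Følner sequence.*

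*(i) Suppose that $C_n\subset\Gamma_n$, that the sets $Fc$, $c\in C_n$, are pairwise disjoint for each $n$, and that $\liminf|C_n|/|\Gamma_n|\ge\beta$. Then $(F,\beta)$ is admissible.*

*(ii) If $(F,\beta)$ is admissible and $\beta'<\beta$, then every free action has a tower with shape $F$ and base of measure at least $\beta'$.*

*Proof.* (i) The sets $C\subset G$ for which the translates $Fc$, $c\in C$, are disjoint form a compact space. The group acts on it by $T_gC=Cg^{-1}$. The clopen set $B=\{C\mid1\in C\}$ is the base of a tower with shape $F$. Any limit point of the measures $|\Gamma_n|^{-1}\sum_{g\in\Gamma_n}\delta_{T_gC_n}$ is invariant and gives $B$ measure at least $\beta$.

(ii) Let $\mathbf C$ be the random set of a tower realizing $(F,\beta)$, and let $S$ be finite. The expected number of $c\in\mathbf C$ with $Fc\subset S$ is $\beta\,|\{c\mid Fc\subset S\}|$. So every sufficiently invariant $S$ contains at least $(1-\delta)\beta|S|$ disjoint translates of $F$, where $\delta>0$ is as small as we wish. Pack the shapes of a castle from Theorem 1.1 in this way. ∎

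The next construction uses a rule known as min-wise hashing or correlated sampling [Br], [Ho]. It is applied to tilings of $\mathbb R^d$ in [KORW]. Let $\Gamma\subset G$ be finite and non-empty, and let $u(g)$, $g\in G$, be independent and uniform in $[0,1]$. Let $z(g)$ be the point of $\Gamma^{-1}g$ at which $u$ is smallest. We leave $z(g)$ undefined if this point is not unique.

Almost surely, $z(kg)\ne z(g)$ exactly when the minimum of $u$ over $\Gamma^{-1}g\cup\Gamma^{-1}kg$ lies in the symmetric difference of these two sets. Therefore
$$
\mathbb P(z(kg)\ne z(g))\le\frac{|k\Gamma\triangle\Gamma|}{|\Gamma|}.\tag{1-1}
$$

A *Bernoulli shift* is a product space $Z^G$, with $Z$ a standard probability space, on which $(T_g\omega)(h)=\omega(hg)$. A castle in it is *$R$-local* if $R\ni1$ is finite and the bases depend only on $\omega|_R$. In that case the event $c\in\mathbf C_j$ depends only on $\omega|_{Rc}$. The levels of a local castle are required to be disjoint everywhere, and not just almost everywhere.

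**Lemma 1.4.** *Let $(S_j,\beta_j)_j$ be admissible and let $\delta>0$. Then, for some $\theta\in(1-\delta,1]$, there is a local castle in a Bernoulli shift with shapes $S_j$ and base measures $\theta\beta_j$.*

*Proof.* Take a castle $(S_j,B_j)_j$ in $(X,\mu,T)$ realizing the data, and put $S:=\{1\}\cup\bigcup_jS_j$. By (1-1), there is $\Gamma$ such that $z$ is constant on $S$ with probability $\theta>1-\delta$. For $\omega=(u,\xi)\in([0,1]\times X)^G$, declare that $c\in\mathbf C_j(\omega)$ if $z$ is defined and constant on $Sc$ and
$$
T_{c\,z(c)^{-1}}\,\xi(z(c))\in B_j.
$$
This rule is equivariant and local, and it holds with probability $\theta\beta_j$.

Suppose that $sc=s'c'$, where $s\in S_j$, $c\in\mathbf C_j$, $s'\in S_{j'}$ and $c'\in\mathbf C_{j'}$. Then $z(c)=z(sc)=z(c')$. Hence the point $T_{sc\,z(c)^{-1}}\xi(z(c))$ lies in $T_sB_j\cap T_{s'}B_{j'}$, and so $(j,s)=(j',s')$. ∎

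## 2. Rigidity and thickening of towers

Both hypotheses of Theorem 0.1 enter through one property.

**Definition 2.1.** $G$ has *property (R)* if the following holds for every finite $W\subset G$, every $N$ and every $\eta>0$. There are an action $(X,\mu,T)$, a measurable map $\pi:X\to\mathbb N$ and a block $\Sigma$ with $|\Sigma|\ge N$ such that, for all $x$ outside a set of measure at most $\eta$:

- (R1) the values $\pi(T_wx)$, $w\in W$, are pairwise distinct;
- (R2) $\pi(T_{w\sigma}x)=\pi(T_wx)$ for all $w\in W$ and $\sigma\in\Sigma$.

**Lemma 2.2.** *Each of the conditions (i) and (ii) of Theorem 0.1 implies (R).*

*Proof.* Assume (i). Since the action is free, a sufficiently fine finite partition $\pi$ satisfies (R1) outside a set of measure $\eta/2$. For each fixed $i$ we have $T_{g_n^i}\to\mathrm{Id}$. So, for large $n$, the block $\{1,g_n,\dots,g_n^{N-1}\}$ satisfies (R2) outside a set of measure $\eta/2$.

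Assume (ii), and apply it to $(W\cup WW^{-1})\setminus\{1\}$. We obtain a block $\Sigma$ with $|\Sigma|\geq N$ and a subgroup $H$ such that $w\Sigma w^{-1}\subset H$ for all $w\in W$ and the cosets $Hw$, $w\in W$, are distinct. Let $G$ act on $\{1,\dots,q\}^{H\backslash G}$, with the uniform product measure, by $(T_gx)(Hh)=x(Hhg)$. Put $\pi(x):=x(H)$. Then (R2) holds everywhere because $Hw\sigma=Hw$. Condition (R1) fails with probability at most $|W|^2/q$, which is small for large $q$. ∎

**Lemma 2.3.** *Suppose that $G$ has (R). Let $(S_j,\beta)_{j=1}^m$ be admissible with $\beta>0$, and let $0<\epsilon<1$ and $N\in\mathbb N$. Then there are finite sets $\Sigma_0,\Sigma_1\subset G$ such that:*

*(i) $|\Sigma_1|\ge N$ and $|\Sigma_1|\ge\epsilon|\Sigma_0|$;*

*(ii) the translates $S_j\sigma$, $\sigma\in\Sigma_0$, are pairwise disjoint for each $j$;*

*(iii) $(S_j\Sigma_0\Sigma_1,\beta')_{j=1}^m$ is admissible, where $\beta':=(1-\epsilon)^4\beta/|\Sigma_0|$.*

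*Proof.* By Lemma 1.4 there is an $R$-local castle $(S_j,B_j^*)_j$ in some $Z^G$ whose bases have measure at least $(1-\epsilon)\beta$. Put
$$
a:=\lceil N/\epsilon\rceil,\qquad b:=\lceil\epsilon a\rceil,\qquad L:=a+b-1\le(1+\epsilon)a.
$$
Apply (R) with $W=R$ and $\eta=\epsilon$ to obtain $X$, $\pi$ and a block $\Sigma$ with $|\Sigma|\ge L/\epsilon$.

Let $G$ act on $X\times Z^{\mathbb N}$, trivially on the second factor. The map
$$
\Phi:X\times Z^{\mathbb N}\to Z^G,\qquad \Phi(x,\zeta)(h):=\zeta(\pi(T_hx)),
$$
is equivariant. Hence the sets $B_j:=\Phi^{-1}B_j^*$ are the bases of a castle with shapes $S_j$.

Fix a point $x$ satisfying (R1) and (R2). By (R1), $\Phi(x,\zeta)|_R$ has the product distribution. By (R2), it does not change when $x$ is replaced by $T_\sigma x$, $\sigma\in\Sigma$. Consequently the set
$$
A_j:=\bigcap_{\sigma\in\Sigma}T_\sigma^{-1}B_j
$$
has measure at least $(1-\epsilon)^2\beta$.

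Next we choose $\Sigma_0$ and $\Sigma_1$ with $\Sigma_0\Sigma_1\subset\Sigma$. We also choose, in an auxiliary free action with measure $\nu$, a tower with shape $\Sigma_0\Sigma_1$ and base $Y$ such that
$$
|\Sigma_0|\,\nu(Y)\ge(1-\epsilon)^2.\tag{2-1}
$$

If $\Sigma$ is a subgroup, let $\Sigma_0=\Sigma_1=\Sigma$ and let $Y$ be a fundamental domain for $\Sigma$.

Otherwise $\Sigma=\{1,t,\dots,t^{n-1}\}$. Let $\Sigma_0:=\{t^i\mid0\le i<a\}$ and $\Sigma_1:=\{t^i\mid0\le i<b\}$. The order of $t$ is at least $L/\epsilon$. By the classical Rokhlin lemma, or by cutting periodic orbits into segments, $T_t$ has a tower of height $L$ and measure at least $1-\epsilon$. Since $a\ge L/(1+\epsilon)$, this gives (2-1).

In both cases (i) holds. In the product action, the sets
$$
T_{s\sigma}(A_j\times Y)\subset T_sB_j\times T_sT_\sigma Y,\qquad s\in S_j,\quad\sigma\in\Sigma_0\Sigma_1,
$$
are pairwise disjoint as $(j,s,\sigma)$ varies. They have measure at least $\beta'>0$. This proves (iii). It also proves (ii), because $\Sigma_0\subset\Sigma_0\Sigma_1$. ∎

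## 3. Gluing a castle into one tower

The following proposition is the main step. It is essential that $N$ depends neither on the shapes nor on $\beta$.

**Proposition 3.1.** *Let $G$ be ICC. For all $m\ge2$ and $\kappa,\epsilon\in(0,1)$ there is $N$ with the following property. Let $S_1,\dots,S_m,\Sigma$ be finite non-empty sets such that $(S_j\Sigma,\beta)_{j=1}^m$ is admissible, $|\Sigma|\ge N$ and $|\Sigma|\beta\ge\kappa$. Then there are $d_1,\dots,d_m\in G$ such that the sets $S_jd_j$ are pairwise disjoint and*
$$
\Big(\bigsqcup_{j=1}^mS_jd_j,\ (1-\epsilon)\beta\Big)\quad\text{is admissible.}
$$

*Proof.* Put $\delta:=\epsilon/4$. By Lemma 1.4, take an $R$-local castle with shapes $S_j\Sigma$ and common base measure $\beta_0\ge(1-\delta)\beta$. Let $\mathbf C_j$ be its random sets. For each $j$, the sets $\Sigma b$, $b\in\mathbf C_j$, are pairwise disjoint. Hence the event $g\in\Sigma\mathbf C_j$ has probability
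$$
q:=|\Sigma|\beta_0\ge\kappa/2.
$$
This event depends only on $\omega|_{Vg}$, where $V:=R\Sigma^{-1}$.

*Step 1: the choice of the $d_j$.* We claim that they can be chosen so that, for each $j$,
$$
\text{the sets }\ R\ \text{ and }\ Vd_id_j^{-1}\sigma\ \ (i\ne j,\ \sigma\in\Sigma)\ \text{ are pairwise disjoint.}\tag{3-1}
$$
Put $E:=V^{-1}V\cup V^{-1}R\Sigma^{-1}$. It suffices to ensure that
$$
d_id_j^{-1}\notin E\qquad\text{and}\qquad d_id_j^{-1}\tau d_jd_{i'}^{-1}\notin E\tag{3-2}
$$
for all $j$, all $i,i'\ne j$ and all $\tau\in\Sigma\Sigma^{-1}\setminus\{1\}$. The case $i=i'$ is included.

Choose $d_1,d_2,\dots$ in turn, and consider the conditions (3-2) whose largest index is $n$.

- If $d_n$ occurs once in the word, the condition excludes finitely many values of $d_n$.
- Otherwise $j=n$ or $i=i'=n$. Then the condition says that the conjugate of a fixed non-trivial element by $d_n^{\pm1}$ avoids a fixed finite set. This excludes finitely many cosets of a centralizer, which has infinite index because $G$ is ICC.

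By Neumann's lemma [Neu], a group is not a finite union of cosets of subgroups of infinite index. So a suitable $d_n$ exists.

*Step 2: a random hypergraph.* Its vertices are the pairs $(j,b)$ with $b\in\mathbf C_j$. An element $c\in G$ is an *edge* if $d_jc\in\Sigma\mathbf C_j$ for all $j$. In that case $d_jc=\sigma_jb_j$ for unique $\sigma_j\in\Sigma$ and $b_j\in\mathbf C_j$, and the vertices of $c$ are $(1,b_1),\dots,(m,b_m)$.

By (3-2) the sets $Vd_jc$, $1\le j\le m$, are disjoint. So a given $c$ is an edge with probability $q^m$.

For an edge $c$ we have $S_jd_jc\subset S_j\Sigma b_j$. The sets $S_j\Sigma b$ belonging to distinct vertices are disjoint. Therefore the sets $S_jd_j$ are pairwise disjoint. Denote their union by $F$. Then
$$
\text{the translates }Fc,\text{ with }c\text{ in a matching, are pairwise disjoint.}\tag{3-3}
$$

The hypergraph is linear. Indeed, if $c$ contains $(j,b)$ and $(i,b')$ with $i\neq j$, then
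$$
b'=\sigma_i^{-1}d_id_j^{-1}\sigma_jb\in Vd_id_j^{-1}\sigma_jb.
$$
By (3-1), the two vertices determine $\sigma_j$, and hence $c=d_j^{-1}\sigma_jb$.

*Step 3: degrees.* The edges through a vertex $(j,b)$ correspond to those $\sigma\in\Sigma$ for which
$$
d_id_j^{-1}\sigma b\in\Sigma\mathbf C_i\quad\text{for all }i\ne j.
$$
By (3-1), these $|\Sigma|$ events and the event $b\in\mathbf C_j$ are independent, and each of the former has probability $q^{m-1}$. Thus, conditioned on $c$ being an edge, the degree of each of its vertices is distributed as $1+\mathrm{Bin}(|\Sigma|-1,q^{m-1})$. Put
$$
D:=|\Sigma|q^{m-1}\ge N(\kappa/2)^{m-1}.
$$

Call an edge *light* if all its vertices have degree at most $(1+\delta)D$. By Chebyshev's inequality, an edge fails to be light with conditional probability at most $mD/(\delta D-1)^2$, provided $\delta D>1$. Choose $N$ so large that this bound is below $\delta$ and that Theorem 1.2 applies with degree bound $(1+\delta)D$. This choice depends only on $m$, $\kappa$ and $\epsilon$.

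*Step 4: the packing.* Let $\Gamma\subset G$ be finite. For some $\omega$, the set $\Gamma$ contains at least $(1-\delta)q^m|\Gamma|$ light edges. By Theorem 1.2, they include a matching of size at least
$$
\frac{(1-\delta)q^m|\Gamma|}{(1+\delta)^2D}=\frac{1-\delta}{(1+\delta)^2}\,\beta_0|\Gamma|\ge(1-\delta)^4\beta|\Gamma|\ge(1-\epsilon)\beta|\Gamma|.
$$
Let $\Gamma$ run through a Følner sequence, and apply (3-3) and Lemma 1.3(i). ∎

For mixing we need tiles that retain some room to move.

**Definition 3.2.** $G$ has *loose tiles* if the following holds for every finite $K\subset G$, every $\epsilon>0$ and every $N$. There are a $(K,\epsilon)$-invariant set $F$, a set $\Sigma$ with $|\Sigma|=N$, and a number $\beta$ such that $(F\Sigma,\beta)$ is admissible and $|F|\beta>1-\epsilon$. We say that $G$ has *almost tiles* if this holds for $N=1$.

By Lemma 1.3(ii), a group with almost tiles satisfies conclusion (a) of Theorem 0.1.

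**Theorem 3.3.** *Suppose that $G$ has (R).*

*(i) If $G$ is ICC, then it has almost tiles.*

*(ii) If $G$ has almost tiles, then it has loose tiles.*

*Proof.* (i) Fix $K$ and $\epsilon\in(0,1)$. Take a castle from Theorem 1.1. Cut its bases into pieces of one small measure $\beta$, and discard the remainders. We obtain an admissible family $(S_j,\beta)_{j=1}^m$, with $m\ge2$, whose shapes are $(K,\epsilon)$-invariant and satisfy $\beta\sum_j|S_j|>1-\epsilon$.

Put $\kappa:=\epsilon(1-\epsilon)^4\beta$, and take $N$ from Proposition 3.1. Now apply Lemma 2.3 with this $N$. The sets $S_j':=S_j\Sigma_0$ are $(K,\epsilon)$-invariant, the family $(S_j'\Sigma_1,\beta')_j$ is admissible, and
$$
|\Sigma_1|\ge N,\qquad|\Sigma_1|\beta'\ge\kappa,\qquad\beta'\sum_j|S_j'|>(1-\epsilon)^5.
$$
Proposition 3.1 gives a tower with shape $\bigsqcup_jS_j'd_j$ and measure greater than $(1-\epsilon)^6$. This shape is $(K,\epsilon)$-invariant.

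(ii) Let $F$ be $(K,\epsilon)$-invariant and let $(F,\beta)$ be admissible with $|F|\beta>1-\epsilon$. Apply Lemma 2.3 with $m=1$. The set $F\Sigma_0$ is $(K,\epsilon)$-invariant, and $|F\Sigma_0|\beta'>(1-\epsilon)^5$. For $\Sigma$ take any $N$-element subset of $\Sigma_1$. ∎

## 4. Mixing rank-one actions

We use the $(C,F)$-construction in the following form (see [dJ] and [Da3, Section 2]). Let $(F_n)_{n\geq0}$ be a Følner sequence and let $C_{n+1}$ be finite sets with $|C_{n+1}|>1$. Suppose that the translates $F_nc$, $c\in C_{n+1}$, are disjoint subsets of $F_{n+1}$, and that
$$
\sum_n\Big(1-\frac{|F_nC_{n+1}|}{|F_{n+1}|}\Big)<\infty.\tag{4-1}
$$
Then there is a free rank-one action with towers $(F_n,B_n)$ of measure tending to $1$. The *cylinders* $[A]_n:=\bigsqcup_{f\in A}T_fB_n$, $A\subset F_n$, satisfy $[A]_n=[AC_{n+1}]_{n+1}$ and are dense in the measure algebra.

Consider an $R$-local tower in a Bernoulli shift, with shape $F$ and random set $\mathbf C$. For $g=(g_1,\dots,g_k)\in G^k$ and a tuple $A=(A_1,\dots,A_k)$ of subsets of $F$, put
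$$
M(g;A):=\mathbb P(g_i\in A_i\mathbf C\text{ for all }i).
$$
This number is unchanged when $g$ is replaced by $gh:=(g_1h,\dots,g_kh)$. The event $g_i\in A_i\mathbf C$ depends only on $\omega|_{Vg_i}$, where $V:=RF^{-1}$. Hence $M$ factorizes over any partition of the indices for which $g_ig_j^{-1}\notin V^{-1}V$ whenever $i$ and $j$ lie in different classes.

The inductive step copies all these correlations into a larger tower, uniformly in $g$.

**Lemma 4.1.** *Suppose that $G$ has loose tiles. Fix a local tower with shape $F$ and correlation function $M$, a finite set $K$, an integer $l\ge1$ and $\epsilon>0$. Then there are*

- *a local tower of measure greater than $1-\epsilon$, with a $(K,\epsilon)$-invariant shape $F'$ and correlation function $M'$, and*
- *a finite set $C$ such that the translates $Fc$, $c\in C$, are disjoint subsets of $F'$,*

*for which*
$$
|M'(g;A_1C,\dots,A_kC)-M(g;A_1,\dots,A_k)|\le\epsilon
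$$
*for all $k\le l$, all $g\in G^k$ and all $A_1,\dots,A_k\subset F$.*

*Proof.* Let $V$ be as above and put $E:=V^{-1}V\supset FF^{-1}$. Put $\delta:=\epsilon/(2l+2^{l+1})$, and fix $N>l^2|E|/\delta^2$.

By Definition 3.2 and Lemma 1.4, there are a $(K,\epsilon)$-invariant set $F'$, a set $\Sigma$ with $|\Sigma|=N$, and a local tower with shape $F^+:=F'\Sigma$ such that
$$
\rho|F^\circ|>1-\delta,\qquad\text{where }F^\circ:=\{f\in F'\mid Ef\subset F'\}.
$$
Here $\rho$ is the base measure of this tower. Denote its random set by $\mathbf C^+$. We may take $|F'|$ as large as we wish while $N$ stays fixed.

Let $s(c)$, $c\in G$, be uniform in $\Sigma$, independent of each other and of $\mathbf C^+$. These are the random spacers. Put
$$
\mathbf C':=\{s(c)c\mid c\in\mathbf C^+\}.
$$
Since $F's(c)c\subset F^+c$, this defines a local tower with shape $F'$ and base measure $\rho$.

*Step 1: the choice of $C$.* For a realization $C_0=\mathbf C(\omega)$ of the old tower, $k\le l$ and $h\in G^k$, put
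$$
\Delta(h;A):=\Big|\frac1N\sum_{\sigma\in\Sigma}\prod_{i=1}^k1_{A_iC_0}(h_i\sigma^{-1})-M(h;A)\Big|.
$$
Each product has mean $M(h;A)$ and is independent of all but at most $l^2|E|$ of the products. A variance estimate gives $\mathbb E\,\Delta(h;A)<\delta$.

Put $L:=lN|V|$. The sum $\sum_{f\in F^+}\Delta(hf;A)$ depends on at most $L|F^+|$ coordinates of $\omega$. Each coordinate affects at most $L$ terms, and the terms lie in $[0,1]$. By the bounded differences inequality [McD], the sum exceeds $2\delta|F^+|$ with probability at most $\exp(-2\delta^2|F^+|/L^3)$.

There are at most $l(2^{|F|}|F^+|^2)^l$ triples $(k,h,A)$ with $h\in(F^+(F^+)^{-1})^k$. So, if $F'$ is large enough, we can fix $C_0$ such that
$$
\sum_{f\in F^+}\Delta(hf;A)\le2\delta|F^+|\quad\text{for all these triples.}\tag{4-2}
$$
Put $C:=\{c\in C_0\mid Fc\subset F'\}$. Since $FF^{-1}\subset E$, we have
$$
A_iC\cap F^\circ=A_iC_0\cap F^\circ\quad\text{for every }A_i\subset F.\tag{4-3}
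$$

*Step 2: comparison of correlations.* Fix $g\in G^k$ and $A$. If $g_i\in F^+\mathbf C^+$, write $g_i=f_ic_i$ with $f_i\in F^+$ and $c_i\in\mathbf C^+$. Define two events.

- $\mathcal G_0$: all the $g_i$ lie in $F^\circ\mathbf C'$.
- $\mathcal G$: all the $c_i$ are defined, and $c_i=c_j$ whenever $g_ig_j^{-1}\in E$.

Then $\mathbb P(\mathcal G_0)\ge1-l\delta$ and $\mathcal G_0\subset\mathcal G$. The event $\mathcal G$ depends only on $\mathbf C^+$. On $\mathcal G_0$, by (4-3), the condition $g_i\in A_iC\mathbf C'$ is equivalent to $f_is(c_i)^{-1}\in A_iC_0$. Thus $M'(g;A_1C,\dots,A_kC)$ differs by at most $l\delta$ from
$$
\mathbb E\Big(1_{\mathcal G}\prod_i1_{A_iC_0}(f_is(c_i)^{-1})\Big).\tag{4-4}
$$

Condition on $\mathbf C^+$, assuming that $\mathcal G$ holds. Divide the indices into classes $I$ according to the value of $c_i$, and write $g_I,f_I,A_I$ for the corresponding subtuples. Different classes have independent spacers. So the conditional expectation of the product in (4-4) is
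$$
\prod_I\ \frac1N\sum_{\sigma\in\Sigma}\prod_{i\in I}1_{A_iC_0}(f_i\sigma^{-1}).
$$
The factor indexed by $I$ differs by $\Delta(f_I;A_I)$ from $M(f_I;A_I)=M(g_I;A_I)$. Moreover, $\prod_IM(g_I;A_I)=M(g;A)$ by the definition of $\mathcal G$. Hence (4-4) differs from $M(g;A)$ by at most
$$
l\delta+\mathbb E\Big(1_{\mathcal G}\sum_I\Delta(f_I;A_I)\Big).
$$

Fix a non-empty set $I\subset\{1,\dots,k\}$ and an index $j\in I$, and put $h:=(g_ig_j^{-1})_{i\in I}$. If $I$ occurs as a class, then the entries of $h$ lie in $F^+(F^+)^{-1}$ and $f_I=hf_j$. Each value of $f_j$ has probability $\rho$. By (4-2), the set $I$ contributes at most $2\delta\rho|F^+|\le2\delta$ to the last expectation. The total error is therefore at most $2l\delta+2^{l+1}\delta=\epsilon$. ∎

**Theorem 4.2.** *If $G$ has loose tiles, then it has a free rank-one action which is mixing of all orders.*

*Proof.* Let $\epsilon_n:=2^{-n-3}$. Start with the trivial tower of full measure, whose shape is $F_0=\{1\}$. Apply Lemma 4.1 at step $n\ge1$ with $l=n$, $\epsilon=\epsilon_n$, and sets $K_n$ increasing to $G$. We obtain local towers with shapes $F_n$, base measures $\rho_n$ and correlation functions $M_n$, together with sets $C_n$. By taking $K_n$ large we ensure that $|F_n|>4|F_{n-1}|$.

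The case $k=1$, $A_1=F_n$ of the lemma gives
$$
\frac{|F_nC_{n+1}|}{|F_{n+1}|}\ge\rho_{n+1}|F_nC_{n+1}|\ge\rho_n|F_n|-\epsilon_{n+1}\ge1-\epsilon_n-\epsilon_{n+1}.
$$
So (4-1) holds and $|C_{n+1}|>1$. Let $T$ be the associated $(C,F)$-action.

Fix $A_1,\dots,A_k\subset F_m$ and put $A_i^{(n)}:=A_iC_{m+1}\cdots C_n$. For fixed $g\in G^k$, consider the proportion of $f\in F_n$ such that $g_if\in A_i^{(n)}$ for all $i$. The sets $F_n$ are Følner, and the towers of $T$ as well as the local towers have measure tending to $1$. Hence this proportion differs by $o(1)$ both from $\mu(\bigcap_iT_{g_i}^{-1}[A_i]_m)$ and from $M_n(g;A^{(n)})$.

Summing the errors in Lemma 4.1, we obtain for $n\ge\max(m,k)$ that
$$
\sup_{g\in G^k}\Big|\mu\Big(\bigcap_iT_{g_i}^{-1}[A_i]_m\Big)-M_n(g;A^{(n)})\Big|\le\sum_{j>n}\epsilon_j=\epsilon_n.
$$
When all $g_ig_j^{-1}$, $i\ne j$, lie outside a finite set depending on $n$, the number $M_n(g;A^{(n)})$ equals $\prod_iM_n(1;A_i^{(n)})$. This product is within $k\epsilon_n$ of $\prod_i\mu([A_i]_m)$. Since $n$ is arbitrary and cylinders are dense, $T$ is mixing of all orders. ∎

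*Proof of Theorem 0.1.* By Lemma 2.2 and Theorem 3.3, $G$ has loose tiles. Lemma 1.3(ii) gives (a), and Theorem 4.2 gives (b). ∎

## 5. Examples and the reduction

**Proposition 5.1.** *The following groups are ICC and satisfy condition (ii) of Theorem 0.1:*

*(1) micro-supported groups;*

*(2) highly transitive groups;*

*(3) wreath products $A\wr H$ with $A\ne1$ and $H$ infinite.*

*Proof.* Suppose that a group acts faithfully on a set and that the pointwise stabilizer of every finite subset contains arbitrarily large blocks. Then (ii) holds. Indeed, for each $w\in W$ choose a point $a_w$ moved by $w$. Take a block $\Sigma$ fixing all the points $v^{-1}a_w$, where $v\in W\cup\{1\}$ and $w\in W$. The conjugates $v\Sigma v^{-1}$ fix every $a_w$, so the subgroup they generate misses $W$.

Note also that a direct product of $n$ non-trivial cyclic groups contains a block with at least $2^n$ elements.

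(1) The space has no isolated points. So every non-empty open set, in particular the complement of a finite set, contains $n$ disjoint non-empty open sets. It therefore supports a direct product of $n$ non-trivial cyclic groups. This gives (ii).

Given $g\ne1$, choose a non-empty open set $U$ with $gU\cap U=\emptyset$. The subgroup of elements supported in $U$ is infinite, and none of its non-trivial elements commutes with $g$. Hence the centralizer of $g$ has infinite index.

(2) The pointwise stabilizer of a finite set contains elements with cycles of any prescribed finite length. This gives (ii). If $ga\ne a$, then conjugates of $g$ send $a$ to every other point, so the conjugacy class of $g$ is infinite.

(3) Use the natural faithful action on $A\times H$. The pointwise stabilizer of a finite set contains the direct sum of infinitely many copies of $A$. This gives (ii). A non-trivial element of the base group has infinitely many $H$-conjugates. Any element outside the base group has infinitely many conjugates under the base group. ∎

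The extension argument in the next lemma is that of Weiss [We], with the set $\Sigma$ carried along.

**Lemma 5.2.** *Let $\mathcal L$ consist of the finite groups and the infinite amenable groups with loose tiles. Then $\mathcal L$ is closed under directed unions and extensions, and contains all residually finite amenable groups.*

*Proof.* A pair that is admissible for a subgroup $H\le G$ is admissible for $G$. Indeed, every $H$-action is an $H$-factor of the coinduced $G$-action.

*Directed unions.* Let $G$ be an infinite directed union of groups in $\mathcal L$. Given $K$ and $N$, choose a member $H\supset K$ with $|H|\ge N$. If $H$ is infinite, use one of its loose tiles. If $H$ is finite, take $F=H$, $\Sigma\subset H$ and $\beta=1/|H|$.

*Extensions.* Let $p:G\to Q$ be onto with kernel $H$, where $H,Q\in\mathcal L$ and $G$ is infinite. Suppose that $(E,\beta_1)$ is admissible for $Q$ and $(U,\beta_2)$ is admissible for $H$. Let $\widehat E\subset G$ be mapped bijectively onto $E$. Then $(\widehat EU,\beta_1\beta_2)$ is admissible for $G$. To see this, multiply the $Q$-action by the coinduced action and take the product of the two bases.

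If $H$ is finite, take a loose tile $F_Q$ of $Q$ with its set $\Sigma_Q$. Apply the preceding observation with $E=F_Q\Sigma_Q$, $U=H$ and $\beta_2=1/|H|$. It shows that $F=p^{-1}(F_Q)$, together with a lift of $\Sigma_Q$, is a loose tile of $G$.

Suppose that $H$ is infinite. Choose a $(p(K),\delta)$-invariant set $E\subset Q$ such that $(E,\beta_1)$ is admissible and $|E|\beta_1>1-\delta$. If $Q$ is finite, take $E=Q$. Put
$$
J:=(\widehat E^{-1}K\widehat E)\cap H.
$$
Choose a $(J,\delta)$-invariant set $U\subset H$ and a set $\Sigma\subset H$ with $|\Sigma|=N$ such that $(U\Sigma,\beta_2)$ is admissible and $|U|\beta_2>1-\delta$. Put $F:=\widehat EU$. Then $(F\Sigma,\beta_1\beta_2)$ is admissible and $|F|\beta_1\beta_2>(1-\delta)^2$.

If $k\in K$, $e\in\widehat E$ and $p(ke)\in E$, then $keU\subset\widehat EJU$. At most $\delta|K||E|$ pairs $(k,e)$ violate the condition $p(ke)\in E$. Hence $F$ is $(K,(|K|+1)\delta)$-invariant. As $\delta$ is arbitrary, $G\in\mathcal L$.

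*Residually finite groups.* By the first part, we may assume that $G$ is finitely generated and infinite. Weiss [We] proved that $G$ has arbitrarily invariant exact tiles. By Lemma 1.3(i), it has almost tiles.

Given a finite set $W\not\ni1$, choose a normal subgroup of finite index disjoint from $W$. This subgroup is infinite, finitely generated and residually finite. By Zelmanov's solution of the restricted Burnside problem [Ze], it has elements of arbitrarily large or infinite order. So condition (ii) of Theorem 0.1 holds. Now apply Lemma 2.2 and Theorem 3.3(ii), neither of which uses the ICC property. ∎

*Proof of Theorem 0.2.* By Lemma 2.2, Theorem 3.3 and Lemma 5.2, we have $\mathcal K\subset\mathcal L$. Apply Lemma 1.3(ii) and Theorem 4.2. ∎

*Proof of Corollary 0.3.* By Theorem 0.2, $G\notin\mathcal K$. So some finitely generated subgroup $G_0$ is not in $\mathcal K$.

Define normal subgroups $Z_\alpha$ of $G_0$ by transfinite induction. Put $Z_0=1$. Let $Z_{\alpha+1}/Z_\alpha$ consist of the elements of $G_0/Z_\alpha$ with finite conjugacy class, and take unions at limit ordinals. Finitely generated subgroups of $Z_{\alpha+1}/Z_\alpha$ are virtually abelian, hence residually finite. Thus every $Z_\alpha$ belongs to $\mathcal K$.

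The series stabilizes at some $Z$. The group $H:=G_0/Z$ is not in $\mathcal K$, so it is non-trivial, and it is ICC by the choice of $Z$. Therefore $H$ satisfies neither (i) nor (ii) of Theorem 0.1. These two failures give (1) and (2). ∎

## 6. Exact tilings of highly transitive groups

*Proof of Theorem 0.4.* Let $G$ act faithfully and highly transitively on a countably infinite set $\Omega$. For a linear order $<$ on $\Omega$ and $g\in G$, define an order $<_g$ by
$$
a<_gb\iff g^{-1}a<g^{-1}b.
$$
Then $(<_g)_h$ is the order $<_{hg}$. By a *random order* we mean the order induced by independent uniform labels $v(a)\in[0,1]$. Its law is $G$-invariant, and its restriction to any finite set is uniform.

We will construct a partition of $G$ into finite cells from an order on $\Omega$, and then assemble all the possible cells into one tile.

*Step 1: separation.* We claim that, for $w\ne w'$, the orders $<_w$ and $<_{w'}$ are almost surely different. They agree only if the permutation $\theta:=w'^{-1}w\ne\mathrm{id}$ preserves $<$. Choose $a$ with $\theta a\ne a$. Choose infinitely many points $b$ for which the sets $\{b,\theta b\}$ are disjoint from each other and from $\{a,\theta a\}$. Almost surely, for one of these $b$, both $v(b)$ and $v(\theta b)$ lie strictly between $v(a)$ and $v(\theta a)$. Then $\theta$ reverses the pair $a,b$, which proves the claim.

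Choose a finite set $\Gamma\subset G$ with $\sum_{k\in K}|k\Gamma\triangle\Gamma|<\epsilon|\Gamma|/2$. By the claim, there is a finite set $Y=\{y_1,\dots,y_r\}\subset\Omega$ with the following properties.

- Every non-trivial element of $\Gamma^{-1}\Gamma$ moves a point of $Y$.
- With probability greater than $1-\epsilon/(2|K|)$, the restrictions $<_w\!|_Y$, for $w\in\Gamma^{-1}(K\cup\{1\})$, are pairwise distinct.

*Step 2: cells.* Let $u$ be a function from the set of linear orders on $Y$ to $[0,1]$. Given an order $<$ on $\Omega$, compare elements $g\in G$ lexicographically by the tuples
$$
\big(u(<_g\!|_Y),\ g^{-1}y_1,\dots,g^{-1}y_r\big).
$$
By the first property of $Y$, there are no ties within any set $\Gamma^{-1}h$. Let $z(h)$ be the least element of $\Gamma^{-1}h$, and put
$$
S(c):=\{\gamma\in\Gamma\mid z(\gamma c)=c\}.
$$
This set may be empty. For every order $<$, we have
$$
G=\bigsqcup_{c\in G}S(c)c.\tag{6-1}
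$$
The set $S(c)$ is determined by the restriction of $<_c$ to the finite set $\Delta:=\Gamma^{-1}\Gamma Y$. We write $S(c)=S_o$ when this restriction is $o$.

Suppose that the values of $u$ are chosen independently and uniformly. On the event in the second property of $Y$, the labels $u(<_w\!|_Y)$ are independent and uniform, so (1-1) applies. Averaging, we can fix $u$ such that, for the random order,
$$
\sum_{k\in K}\mathbb P(z(k)\ne z(1))<\epsilon.
$$
The construction is equivariant and the law of the order is invariant. Hence
$$
\mathbb E|S(1)|=\sum_{\gamma\in\Gamma}\mathbb P(z(1)=\gamma^{-1})=1
$$
and
$$
\mathbb E|kS(1)\setminus S(1)|=\sum_{\gamma\in\Gamma}\mathbb P\big(z(1)=\gamma^{-1},\ z(k)\ne\gamma^{-1}\big)=\mathbb P(z(k)\ne z(1)).
$$
Summing over the $|\Delta|!$ orders $o$ on $\Delta$, we obtain
$$
\sum_o|S_o|=|\Delta|!\,,\qquad\sum_o|KS_o\setminus S_o|<\epsilon|\Delta|!\,.\tag{6-2}
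$$

*Step 3: the tile.* Fix an order $<$ on $\Omega$ and an order $o_0$ on $\Delta$. By high transitivity, for each $o$ there is $d_o\in G$ that preserves the set $\Delta$ and carries $o_0$ to $o$. Let $C$ be the set of $c\in G$ for which $<_c$ restricts to $o_0$ on $\Delta$. Then $<_g$ restricts to $o$ exactly when $g\in d_oC$. Thus (6-1) becomes
$$
G=\bigsqcup_{c\in C}\ \bigsqcup_oS_od_oc.
$$
So $F:=\bigsqcup_oS_od_o$ tiles $G$ with set of centers $C$. By (6-2), it is $(K,\epsilon)$-invariant. ∎

## 7. Concluding remarks and open problems

1. For countable groups, Problem 1 and the approximate form of Problem 2 are reduced to the groups $H$ in Corollary 0.3. Is there a finitely generated amenable ICC group with properties (1) and (2) that is not elementary amenable? If not, then every countably infinite amenable group has a mixing rank-one action, because $\mathcal K$ contains the elementary amenable groups.

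2. The ICC hypothesis is used only in Step 1 of the proof of Proposition 3.1. A central block moves all pieces of the glued shape in parallel, so it gives no freedom in the packing. Does $H\times\mathbb Z$ have almost tiles for every amenable group $H$?

3. Blocks are needed because they both pack well and overlap many of their own translates. Can the assumption on orders be removed from Theorem 0.1(i)?

4. Does the existence of almost tiles imply the existence of loose tiles? This would show that an infinite group with a free rank-one action also has a mixing one.

5. The packings in Section 3 leave a small part of the group uncovered. Does every group in Theorem 0.1 have exact Følner tiles?

6. We have not treated non-discrete groups, which are included in Problem 1 as posed in [Da3]. What replaces the ICC hypothesis for locally compact groups?
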